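\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\stepheader}[1]{\medskip\noindent\textbf{#1}.}

\title[Horizons of prescribed diffeomorphism type]{Outermost apparent horizons of prescribed diffeomorphism type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed orientable manifold which is three-dimensional, or simply connected of dimension at least five, is the outermost apparent horizon of an orientable asymptotically Euclidean manifold with nonnegative scalar curvature if and only if it admits positive scalar curvature and is an oriented boundary. The metric can be chosen scalar flat outside the horizon, and the result extends to large classes of fundamental groups.
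\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At a moment of time symmetry, an isolated gravitating system is described by an asymptotically Euclidean Riemannian manifold. Its scalar curvature is nonnegative under the dominant energy condition, and zero in vacuum. The black holes which can be detected from this manifold alone are bounded by its outermost apparent horizon. Two-dimensional horizons are unions of spheres. This paper is about the manifolds which occur as horizons in higher dimensions.

\subsection*{Outermost apparent horizons}

We write $R$ for scalar curvature and abbreviate positive scalar curvature to \emph{psc}. The mean curvature $H$ is the divergence of the unit normal. The \emph{trapped region} of an asymptotically Euclidean manifold is the union of all compact smooth domains whose boundary has $H\le0$ for the outward normal. Its boundary is the \emph{outermost apparent horizon}.

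We call a closed manifold $\Sigma$ \emph{realizable} if there is a complete, connected, orientable, asymptotically Euclidean manifold with one end and $R\ge0$, whose trapped region is a compact smooth domain with boundary diffeomorphic to $\Sigma$, and which has $R=0$ outside this domain.

There are two necessary conditions, neither of which uses scalar flatness. First, $\Sigma$ bounds a compact orientable manifold. Second, $\Sigma$ admits a psc metric, by the generalizations of Hawking's theorem due to Cai, Galloway and Schoen \cite{CG,GS,Ga}. Dahl and Larsson \cite{DL} asked whether every bounding psc manifold is an outermost apparent horizon. We study this question for orientable ambient manifolds.

Unions of spheres were treated by Chru\'sciel and Mazzeo \cite{ChM}. Products of spheres were considered by Schwartz \cite{Sc}; see \cite{DL} for a discussion of his argument. The most general construction so far is that of \cite{DL}, which realizes the unit normal bundle of any compact submanifold of $\R^n$ of codimension at least three. Lens space horizons appear in the spacetimes with Kaluza--Klein matter of Khuri and Rainone \cite{KR}. Li and Zhang \cite{LZ} showed that horizons in $\R^4$ have no nontrivial spherical space forms as summands. They asked whether space forms such as the Poincar\'e homology sphere can occur when the ambient topology is unrestricted.

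\subsection*{Statement of results}

Our main theorem says that in two basic cases the necessary conditions are sufficient. Manifolds need not be connected.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a closed orientable manifold of dimension $d$. Assume that $d=3$, or that $d\ge5$ and every component of $\Sigma$ is simply connected. Then $\Sigma$ is realizable if and only if it admits a psc metric and bounds a compact orientable manifold.
\end{thm}

The high-dimensional part comes from a result for arbitrary fundamental groups. A closed connected oriented $d$-manifold with fundamental group $\pi$ defines a class in $H_d(B\pi;\Z)$. A spin structure on it defines a class in the connective real K-homology group $ko_d(B\pi)$. The manifold is \emph{totally nonspin} if its universal cover is not spin.

\begin{thm}\label{thm:homology}
Let $d\ge5$ and let $\Sigma^d$ be the boundary of a compact orientable manifold. Assume that each component is either spin with vanishing class in $ko_d(B\pi)$, or totally nonspin with vanishing class in $H_d(B\pi;\Z)$, where $\pi$ is the fundamental group of that component. Then $\Sigma$ is realizable.
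\end{thm}

Two recent preprints \cite{MWXYZ,OAI} show that psc forces these classes to vanish for many groups. We use them only in the following corollary.

\begin{cor}\label{cor:groups}
The equivalence in Theorem~\ref{thm:main} also holds if $d\ge5$ and each component of $\Sigma$ is either spin with a classifying space $B\pi$ of dimension at most $d+4$, or totally nonspin with $H_d(B\pi;\Z)$ torsion free.
\end{cor}

After multiplication by a circle, no topological assumption is needed.

\begin{thm}\label{thm:circle}
If $N$ is a closed orientable psc manifold, then $N\times S^1$ is realizable.
\end{thm}

We do not settle the question of Dahl and Larsson in full. It remains open in general for $d=4$, for nonspin manifolds with spin universal cover, and for psc manifolds whose class in Theorem~\ref{thm:homology} is nonzero. The difficulty is tied to time symmetry. For an initial data set $(M,g,K)$ the trapped region is defined with $H+\tr_{\partial\Omega}K$ in place of $H$, and a much softer argument then gives a complete answer.

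\begin{thm}\label{thm:spacetime}
Every closed psc manifold which bounds a compact manifold is the outermost apparent horizon of a complete asymptotically Euclidean initial data set satisfying the dominant energy condition.
\end{thm}

The idea behind the Riemannian results is to build the exterior outwards from the horizon, together with a family of mean convex hypersurfaces which excludes any larger trapped domain. We must then get from $\Sigma$ to a round sphere while keeping both the ambient scalar curvature and the mean curvature positive. Lawson and Michelsohn \cite{LM} found that mean convexity survives the attachment of handles of codimension two. We carry out such attachments in psc cobordisms with product ends. This lets us undo Gromov--Lawson surgeries, perform Dehn surgery on Seifert fibres, and cancel certain manifolds against their mirror images.

Here are some examples.
\begin{itemize}
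\item All three-dimensional spherical space forms are realizable, including the Poincar\'e sphere. This answers the question of Li and Zhang. By their theorem, the ambient manifold cannot be $\R^4$.
\item A homotopy sphere of dimension at least five is realizable if and only if its $\alpha$-invariant vanishes. This follows from Theorem~\ref{thm:main} and \cite{Hi,St92}.
\item For $d\ge4$, the boundary of any orientable $(d+1)$-manifold built from handles of codimension at least three is realizable, by Propositions~\ref{prop:horizon} and~\ref{prop:surgery}. This includes the unit normal bundles of \cite{DL}. It also shows that every finitely presented group is the fundamental group of a four-dimensional horizon; in \cite{DL} the dimension was six.
\end{itemize}

\subsection*{Overview of the paper}

Section~\ref{sec:expanding} introduces expanding cobordisms, and Section~\ref{sec:horizon} turns an expanding cobordism ending at a sphere into a horizon. Sections~\ref{sec:handles} and~\ref{sec:dehn} contain the two constructions which change the topology. Section~\ref{sec:circle} treats products with a circle. In Section~\ref{sec:split} we find suitable representatives of bordism classes, and in Section~\ref{sec:proofs} we prove the theorems above.

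\section{Mean convex functions and expanding cobordisms}\label{sec:expanding}

This section sets up the barriers which we use and shows how to join them. For a smooth function $\phi$ on a Riemannian manifold of dimension $n\ge2$, put
\[
\mu_g(\phi)(x)=\min\{\tr_P\nabla^2\phi \mid P\subset\ker d\phi_x\text{ a hyperplane of the tangent space}\}.
\]
This function is lower semicontinuous. At a regular point it equals $|d\phi|H$, where $H$ is the mean curvature of the level set in the direction $\nabla\phi$. We call $\phi$ \emph{mean convex} if $\mu_g(\phi)\ge0$, with strict inequality at the critical points, and \emph{strictly mean convex} if $\mu_g(\phi)>0$.

We call a symmetric bilinear form \emph{hyperplane positive} if it has positive trace on every hyperplane, that is, if its trace exceeds its largest eigenvalue. Such forms make up an open convex cone. They stay hyperplane positive when a positive semidefinite form is added, and when they are extended by zero to an orthogonal direct sum. Mean convexity is thus preserved under products with closed manifolds. It is also preserved under increasing reparametrization of $\phi$.

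For $\tilde g=e^{2w}g$ we have
\begin{equation}\label{eq:conformal}
\begin{split}
e^{2w}\mu_{\tilde g}(\phi)&=\mu_g(\phi)+(n-1)\langle dw,d\phi\rangle,\\
e^{2w}R_{\tilde g}&=R_g-2(n-1)\Delta w-(n-1)(n-2)|dw|^2 .
\end{split}
\end{equation}
For $g=v_t^2dt^2+h_t$, the slices have second fundamental form $\II=\partial_th_t/2v_t$, and
\begin{equation}\label{eq:foliation}
R_g=R_{h_t}-2v_t^{-1}\Delta_{h_t}v_t-2v_t^{-1}\partial_tH-H^2-|\II|^2 .
\end{equation}

\begin{lem}\label{lem:maximum}
If $\Omega$ is a smooth domain whose boundary has $H\le0$, then $\phi|_\Omega$ has no local maximum at a point where $\mu_g(\phi)>0$.
\end{lem}
\begin{proof}
At an interior maximum $\nabla^2\phi\le0$. At a boundary maximum $\nabla\phi=c\nu$ with $c\ge0$, so $0\ge\Delta_{\partial\Omega}\phi=\tr_{T\partial\Omega}\nabla^2\phi-cH\ge\mu_g(\phi)$.
\end{proof}

Let $(\Sigma_0,h_0)$ and $(\Sigma_1,h_1)$ be closed oriented psc manifolds. An \emph{expanding cobordism} between them is a compact oriented cobordism $W$ with a psc metric and a mean convex function $\phi$ such that
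\begin{itemize}
\item near $\Sigma_i$ the metric is $dt^2+c_ih_i$ for a constant $c_i>0$, and $\phi$ is a function of $t$ with nonzero derivative;
\item $\phi$ is maximal exactly on $\Sigma_1$, and minimal exactly on $\Sigma_0$ if $\Sigma_0\ne\emptyset$.
\end{itemize}
We then write $(\Sigma_0,h_0)\to(\Sigma_1,h_1)$. This relation is transitive, since we may rescale metrics and reparametrize functions. If $\Sigma_0=\emptyset$ we call $W$ an \emph{expanding filling}. Spheres carry round metrics unless we say otherwise.

The collars in the next two lemmas are variants of those of Mantoulidis and Schoen \cite{MS} and Cabrera Pacheco and Miao \cite{CM}.

\begin{lem}\label{lem:isotopy}
Let $(h_s,v_s)$, $0\le s\le1$, be a smooth path of metrics and positive functions on a closed manifold $\Sigma$, constant near the ends, with $R_{h_s}-2v_s^{-1}\Delta_{h_s}v_s>0$. Then there are $L>0$ and a function $\gamma$, constant near the ends, such that
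\[
L^2v_s^2ds^2+e^{2\gamma(s)}h_s
\]
is psc and $s$ is mean convex. In particular $(\Sigma,h_0)\to(\Sigma,h_1)$ if $h_0$ and $h_1$ are \emph{isotopic}, that is, joined by a path of psc metrics.
\end{lem}
\begin{proof}
Choose $\gamma$ so that the volume form of $e^{2\gamma}h_s$ is nondecreasing in $s$. Then take $L$ large. The last three terms of \eqref{eq:foliation} are $O(L^{-2})$.
\end{proof}

\begin{lem}\label{lem:stop}
Let $\phi$ be a mean convex function on a compact manifold $W$, maximal exactly on a union $\Sigma$ of boundary components of dimension $d\ge2$. Suppose that $d\phi\ne0$, $H>0$ and $R>0$ along $\Sigma$. Suppose also that $-2\Delta_h+R_h$ is a positive operator, where $h$ is the induced metric. Then we can attach a psc collar along $\Sigma$ and extend $\phi$ as a mean convex function, after reparametrizing it and changing it near $\Sigma$, so that the new boundary is the outgoing end of an expanding cobordism with some psc metric $h_1$. If $h$ is psc we may take $h_1=h$.
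\end{lem}
\begin{proof}
Choose $u>0$ with $-2\Delta_hu+R_hu>0$, taking $u=1$ if $h$ is psc. Extend the metric slightly beyond $\Sigma$, and let $t$ be the signed distance to $\Sigma$ divided by $u$. Along the gradient lines of $t$ we have $g=v_t^2dt^2+h_t$ with $v_0=u$. For $0\le t\le t_0$ with $t_0$ small, the three functions $R_g$, $H$ and $R_{h_t}-2v_t^{-1}\Delta v_t$ are positive.

Let $\tau(t)\le t_0$ be concave and nondecreasing, equal to $t$ near zero, and eventually constant. By \eqref{eq:foliation}, the metric $v_{\tau}^2dt^2+h_{\tau}$ has scalar curvature
\[
\tau'^2R_g+(1-\tau'^2)\big(R_{h_\tau}-2v_\tau^{-1}\Delta v_\tau\big)-2\tau''v_\tau^{-1}H>0 .
\]
Its slices have mean curvature $\tau'H\ge0$. We continue with Lemma~\ref{lem:isotopy}, first going back to $(h,u)$ and then following the path $(u^{2s/(d-1)}h,u^{1-s})$. On this path the quantity required to be positive is
\[
u^{-2s/(d-1)}\Big(R_h-2u^{-1}\Delta_hu+\tfrac{d}{d-1}\,s(2-s)|\nabla\log u|^2\Big).
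\]
The path ends with lapse one, so the collar ends in a product.

It remains to join $\phi$ to $t$. Normalize $\phi=0$ on $\Sigma$ and extend it smoothly. For large $\lambda$, the functions $e^{\lambda\phi}-1$ and $C(e^{\lambda t}-1)$ have hyperplane positive Hessians near $\Sigma$. For large $C$, the first is the larger one inside $\Sigma$ and the second is the larger one outside. Join them by a regularized maximum. Its Hessian is a convex combination of their Hessians plus a positive semidefinite form.
\end{proof}

\section{From expanding cobordisms to horizons}\label{sec:horizon}

We now reduce realizability to the construction of a cobordism. Scalar curvature will be removed by a rapid oscillation of the metric, in the spirit of Lohkamp's theorem \cite{Lo}. The oscillation is chosen so that it does not affect our barriers.

\begin{prop}\label{prop:horizon}
If $d\ge3$ and $(\Sigma,h)\to S^d$, then $\Sigma$ is realizable.
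\end{prop}
\begin{proof}
\stepheader{Step 1: An exterior with $R\ge0$}
By the solution of the Yamabe problem and Lemma~\ref{lem:isotopy}, we may assume that $R_h=d(d-1)$. The metric
\begin{equation}\label{eq:schwarzschild}
\big(1-2m(r)r^{1-d}\big)^{-1}dr^2+r^2h
\end{equation}
has scalar curvature $2d\,r^{-d}m'(r)$. Use it for $1\le r\le3$, with $m=1/2$ on $[1,2]$ and $m'$ small and positive on $(2,3]$. The boundary $\Sigma=\{r=1\}$ is totally geodesic, and the metric doubles smoothly across it. Let $\phi$ be the distance to $\Sigma$. Apply Lemma~\ref{lem:stop} at $r=3$ and attach the given cobordism.

Multiply the metric by $e^{2\kappa\xi(\phi)}$, where $\xi(\phi)=0$ for $r\le5/2$ and $\xi'>0$ further out. For small $\kappa>0$, formula \eqref{eq:conformal} shows that the sign of $R$ is preserved and that $\phi$ becomes strictly mean convex off $\Sigma$. Near the outer boundary the metric has the form \eqref{eq:schwarzschild} over the unit sphere, with $m>0$ and $m'>0$. Extend $m$ to a nondecreasing, eventually constant function with $2m<r^{d-1}$.

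We obtain a manifold $(X,g_0)$ with boundary $\Sigma$ and a Schwarzschild end. Its scalar curvature $R\ge0$ has compact support in the interior. The function $\phi$ extends to a proper function, minimal exactly on $\Sigma$ and strictly mean convex elsewhere. Since $\phi$ has no local maximum, $X$ is connected.

\stepheader{Step 2: Removing the scalar curvature}
The critical set of $\phi$ has measure zero, because $\nabla^2\phi\ne0$ there. Fix $p>d+1$. Choose a cutoff function $0\le\chi\le1$ with compact support in $\{R>0,\ d\phi\ne0\}$ such that $R'=(1-\chi^2)R$ is small in $L^p$.

The trace free symmetric endomorphisms of $\ker d\phi$ form a bundle of rank $d(d+1)/2-1>d+1$. It therefore has a nowhere vanishing section, and hence a smooth section $S$ with $|S|^2|d\phi|^2=8\chi^2R$. Put $S(\nabla\phi)=0$ and
\[
g_k=g_0\big(\exp(k^{-1}\sin(k\phi)S)\,\cdot\,,\,\cdot\,\big).
\]
These metrics are uniformly Lipschitz and converge uniformly to $g_0$. The lapse $v=|d\phi|^{-1}$, the normal direction and the volume form of the level sets are unchanged. Thus $\mu_{g_k}(\phi)=\mu_{g_0}(\phi)$. Since $\sin(k\phi)$ is constant on each level set, \eqref{eq:foliation} gives
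\[
R_{g_k}=R-v^{-1}\cos(k\phi)\langle\II,S\rangle-\tfrac14v^{-2}\cos^2(k\phi)|S|^2+O(k^{-1}).
\]
So the functions $R_{g_k}$ are bounded, are supported in a fixed compact set, and converge weakly to $R'\ge0$.

On the double of $X$ consider the equation
\[
\tfrac{4d}{d-1}\Delta_{g_k}u_k=R_{g_k}u_k,\qquad u_k\to1\text{ at both ends}.
\]
By the Sobolev inequality and Rellich's theorem, $\int(R_{g_k}-R')f^2=o(1)\int|df|^2$ uniformly in compactly supported $f$. The equation is therefore uniformly coercive for large $k$ and has a unique solution. Elliptic estimates bound $u_k$ in $W^{2,p}_{\rm loc}$. Hence $u_k$ converges in $C^1_{\rm loc}$ to the solution for $(g_0,R')$, and that solution tends to $1$ in $C^1_{\rm loc}$ as $\|R'\|_{L^p}\to0$.

Given $\epsilon>0$, we can thus choose $\chi$ and $k$ so that $u=u_k$ is $\epsilon$-close to $1$ in $C^1$ on a large compact set. On the ends $u$ is harmonic, and near $\Sigma$ it is harmonic and even. So we can also arrange that $|u-1|+r|du|\le\epsilon r^{1-d}$ on the ends, and that $|\partial_tu|\le\epsilon t$ at small distance $t$ from $\Sigma$. In these two regions the level sets of $\phi$ have $H\ge c/r$ and $H\ge ct$. For small $\epsilon$, the metric $u^{4/(d-1)}g_k$ is scalar flat, $\Sigma$ is still totally geodesic, and by \eqref{eq:conformal} the function $\phi$ is still strictly mean convex on $X\setminus\Sigma$.

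\stepheader{Step 3: Closing the second end}
We use a standard cutoff; compare \cite{Mi}. On the second end the metric is $U^{4/(d-1)}$ times the Euclidean metric, with $U$ harmonic and $U\to1$. Replace $U$ by a regularized minimum of $U$ and $C|x|^{1-d}$, with $C$ large. This function is superharmonic, so $R\ge0$. The new metric is flat near infinity and extends smoothly over one added point.

The resulting manifold is the union of $X$ and a compact domain with minimal boundary $\Sigma$. By Lemma~\ref{lem:maximum}, no compact domain with $H\le0$ meets $X\setminus\Sigma$. Hence $\Sigma$ is the outermost apparent horizon.
\end{proof}

\section{The attachment of handles}\label{sec:handles}

The aim of this section is a version of the mean convex handles of \cite{LM} in which the metrics at both ends are prescribed. The core $B$ of the handle is allowed to be an arbitrary manifold. From now on all gluings and surgeries respect orientations.

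\begin{prop}\label{prop:handle}
Let $A$, $B$ and $Z$ be compact Riemannian manifolds with product collars, with $\dim A\ge2$ and $\partial Z=\partial A\times\partial B$. Suppose that $Z$ and $A\times B$ are psc. Suppose that $A$ has a mean convex function $a$ which is negative in the interior and equals minus the distance to $\partial A$ near $\partial A$. Then
\[
\Sigma_0=Z\cup(A\times\partial B)\ \to\ Z\cup(\partial A\times B)=\Sigma_1 ,
\]
by a cobordism diffeomorphic to $(\Sigma_0\times[0,1])\cup(A\times B)$.
\end{prop}
\begin{proof}
We have $\Delta a>0$ at the critical points of $a$. After composing $a$ with a sufficiently convex function which is the identity near zero, we may assume that $\Delta a\ge0$ everywhere. Inserting a cylinder along $\partial Z$ changes $\Sigma_0$ and $\Sigma_1$ only by isotopies.

\stepheader{Step 1: The foliation}
Let $0<\epsilon\le1$. Attach $\partial B\times[0,\infty)$ to $B$. Let $b$ be zero near $B$ and a convex function of the coordinate on this cylinder, with $b''\le\epsilon$ and eventually $b'=1$. Choose $T>2$ so that $b'=1$ wherever $b\ge T-1$.

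Attach a long cylinder to $A$, with coordinate $\rho\ge0$, to get a manifold $A'$. Extend $a$ as a concave nondecreasing function of $\rho$, with $a=\rho$ for $\rho\le T$, with $|a''|\le\epsilon$, and with $a$ equal to a constant $a_\infty$ near $\partial A'$. Put $a=a_\infty$ on $Z$, and identify $\Sigma_0$ with $Z\cup(A'\times\partial B)$. On the psc manifold
\[
(A'\times B)\cup(\Sigma_0\times[0,\infty))
\]
consider the functions $\psi_\lambda=\lambda a-b$ for $0\le\lambda\le1$, and write $\psi=\psi_1$.

The set $\{\psi\le1\}$ does not meet the boundary of this manifold. On this set $b'=1$ wherever $a\ge T$, so $|d\psi|\ge1$ wherever $a\ge0$. The hypersurface $\{\psi=1\}$ consists of a copy of $\partial A\times B$, the product of $\partial Z$ with a plane curve, and a copy of $Z$. It is isometric to $\Sigma_1$ with a cylinder inserted.

Let $t_0=T+a_\infty-\min a$. Let $\lambda(t)$ be nonincreasing, equal to $1$ near $t_0$ and to $0$ for $t\ge t_0+1$. The graphs
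\[
\{b=t+\lambda(t)(a-a_\infty)\},\qquad t\ge t_0,
\]
lie in the region where $b'=1$ and foliate $\{\psi\le a_\infty-t_0\}$. Put $\phi=a_\infty-t$ on these graphs and $\phi=\psi$ elsewhere. Then $\phi$ is smooth, and each of its level sets is a level set of some $\psi_\lambda$.

\stepheader{Step 2: The conformal factor}
Let $\xi$ be a function which vanishes near $-\infty$, has $0\le\xi',\xi''\le1$, and satisfies $\xi'(\psi)=1$ on the compact set $Q=\{a_\infty-t_0-1\le\phi\le1\}$. Put $w=\kappa\xi(\psi)$. The first two derivatives of $w$ are $O(\kappa)$ uniformly in $\epsilon$. We can therefore fix $\kappa>0$, independent of $\epsilon$, so that the metric stays psc after multiplication by $e^{2w}$.

Consider a point over $A$ where $da\ne0$. The $A$-component of $\nabla\psi_\lambda$ is parallel to $\nabla a$. So the trace of $\nabla^2a$ on $\ker d\psi_\lambda$ is a convex combination of $\Delta a$ and $\mu(a)$, and is nonnegative. Over a fixed neighbourhood of the critical set of $a|_A$, the trace of $\nabla^2a$ on every hyperplane has a positive lower bound. Outside this neighbourhood $|d\psi|$ has a positive lower bound. On the leaves with $\lambda<1$ we have $\langle d\psi,d\psi_\lambda\rangle\ge1$. The remaining second derivatives $a''$ and $b''$ are at most $\epsilon$ in size. Thus on the leaves in $Q$,
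\[
\mu(\psi_\lambda)+(n-1)\kappa\langle d\psi,d\psi_\lambda\rangle\ge c-2\epsilon ,
\]
where $n=\dim(A\times B)$ and $c>0$ is independent of $\epsilon$.

Take $\epsilon<c/2$. By \eqref{eq:conformal}, $\phi$ is strictly mean convex on $Q$ in the new metric. The earlier leaves are level sets of $b$. They have $H\ge0$ since $\xi'\ge0$, and $w=0$ on them when $b$ is large. Cut along one of these and apply Lemma~\ref{lem:stop} at $\{\psi=1\}$, where $w$ is constant.
\end{proof}

We call the passage from $\Sigma_0$ to $\Sigma_1$ a \emph{move with factors $(A,B)$}. We write $\Sigma_0\Rightarrow\Sigma_1$ if the psc manifold $\Sigma_1$ is reached from $\Sigma_0$ by finitely many moves, isotopies and isometries. This implies $\Sigma_0\to\Sigma_1$.

A \emph{torpedo} is a disc $D^q$ with a metric $dr^2+f(r)^2g_{S^{q-1}}$ which is round near the centre, where $f$ is concave and is constant near the boundary. It has $R\ge0$, and $R>0$ if $q\ge3$. If $q\ge2$, it has a radial function $a$ as in Proposition~\ref{prop:handle}.

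We use the Gromov--Lawson--Chernysh theorem \cite{GL,Ch,EF} in the following form. Given an embedding of $S^p\times D^q$ with $q\ge3$, the psc metrics which restrict to the product of a round metric and a fixed small torpedo include into all psc metrics by a weak homotopy equivalence. A single metric can be brought to this form by an isotopy supported near $S^p$.

\begin{lem}\label{lem:moves}\leavevmode
\begin{enumerate}
\item If $\Sigma'$ is obtained from a psc manifold $(\Sigma,h)$ by surgery on $S^p\times D^q$ with $q\ge3$, then $(\Sigma,h)\Rightarrow(\Sigma',h')$ for some $h'$. If $p\ge1$, then also $(\Sigma',h')\Rightarrow(\Sigma,h)$.
\item A compact oriented manifold built from handles of codimension at least three can be made an expanding filling.
\item If $q\ge3$, or if $q=2$ and $p\ge2$, then $S^p\times S^q\Rightarrow S^{p+q}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), make the metric standard on $S^p\times D^q$ and use the torpedo factors $(D^q,D^{p+1})$. For the way back use $(D^{p+1},D^q)$. For (2), start with torpedoes as $0$-handles and apply (1) repeatedly.

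For (3), deform $S^q$ to a union of two torpedoes and make the move $(D^q,D^{p+1})$. The result is a metric $dt^2+f_1^2g_{S^{q-1}}+f_2^2g_{S^p}$ on $S^{p+q}$, with $f_1,f_2$ concave and $f_1'\ge0\ge f_2'$. Interpolate linearly between $(f_1,f_2)$ and the warping functions of a round metric on the same interval. The intermediate metrics have positive sectional curvature.
\end{proof}

Let $\cH_d$ be the class of closed oriented $d$-manifolds $\Sigma$ which have a psc metric with $\Sigma\Rightarrow S^d$.

\begin{prop}\label{prop:surgery}
For $d\ge4$, the class $\cH_d$ is closed under disjoint unions and under surgeries of codimension at least three.
\end{prop}
\begin{proof}
Disjoint unions are handled by Lemma~\ref{lem:moves}(3) with $p=0$, and surgeries on spheres of positive dimension by Lemma~\ref{lem:moves}(1).

Let $\Sigma\Rightarrow S^d$, and let $\Sigma'$ arise from $\Sigma$ by a $0$-surgery. By the disc theorem and the Gromov--Lawson--Chernysh theorem, the psc manifold produced by a $0$-surgery depends, up to isotopy and isometry, only on the isotopy class of the metric and on the components containing the two feet. In a move every component of $\Sigma_0$ meets $Z$, since the function $a$ excludes closed components of $A$. We may therefore put the feet in $Z$, and then the surgery commutes with the move. It follows that $\Sigma'\Rightarrow S^1\times S^{d-1}$, which is the result of a $0$-surgery on $S^d$. Now apply Lemma~\ref{lem:moves}(3).
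\end{proof}

\section{Dehn surgery along a short circle}\label{sec:dehn}

Proposition~\ref{prop:handle} cannot produce Dehn surgeries, because the torus $\partial Z$ would have to be psc. In this section we replace the product neck by half a catenoid. Let $S^1_\epsilon$ denote the circle of radius $\epsilon$.

\begin{prop}\label{prop:dehn}
Let $D$ be a disc with a positively curved metric $dr^2+\omega(r)^2d\vartheta^2$. Let $\Sigma$ be a closed oriented $3$-manifold containing $D\times S^1$. Suppose that for all small $\epsilon$ there is a metric $h_\epsilon$ on $\Sigma$ which restricts to $D\times S^1_\epsilon$ and has $R\ge R_0$, where $R_0>0$ is fixed. Let $\Sigma'$ be obtained by replacing $D\times S^1$ with $\partial D\times D^2$. Then $(\Sigma,h_\epsilon)\to(\Sigma',h')$ for some $\epsilon$ and some psc metric $h'$.
\end{prop}
\begin{proof}
Fix $r_0>0$ so that $D$ contains $\{r\le4r_0\}$ and $0.99\le\omega'\le1$ there. We choose small constants $\eta$, $\kappa$ and $\delta$, in this order, and put
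\[
\epsilon=\eta\delta,\qquad\Lambda=3/\eta,\qquad x=\omega(r)/\delta .
\]
Let $B_\epsilon$ be a fixed two-dimensional torpedo, scaled to have boundary $S^1_\epsilon$. We work in
\[
(D\times B_\epsilon)\cup(\Sigma\times[0,2]),
\]
which has $R\ge R_0$. Let $s$ be the coordinate on $[0,2]$. Let $b(s)\ge0$ be convex and constant near $0$, with $b''\le2/\epsilon$ and with $b=s$ for $s\ge\epsilon$. Extend $b$ as a constant over $D\times B_\epsilon$.

\stepheader{Step 1: The foliation}
Choose a smooth function $j\colon[0,\infty)\to[0,1)$ with $j'>0$ on $(0,\infty)$, such that
\[
j(x)=\frac{\Lambda x^2}{\sqrt{1+\Lambda^2x^2}}\quad\text{for }x\le1,\qquad j(x)=1-\frac1x\quad\text{for large }x.
\]
Let $\zeta(r)$ be a cutoff function equal to $1$ for $r\le2r_0$ and to $0$ for $r\ge3r_0$. For $0\le\lambda\le1$ define
\[
\sin\theta_\lambda=\lambda\zeta(r)\frac{j(x)}x,\qquad\Psi_\lambda(r)=-\int_r^{3r_0}\tan\theta_\lambda\,dr .
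\]
Extended by zero, $\Psi_\lambda$ is a smooth function on $\Sigma$ of size $O(\delta\log(1/\delta))$. Outside $\{r<r_0\}$ it is $O(\delta)$ in $C^3$. With respect to the normal $\nu=\sin\theta_\lambda\,\partial_r-\cos\theta_\lambda\,\partial_s$, its graph has mean curvature
\[
H=\omega^{-1}\partial_r(\omega\sin\theta_\lambda)=\lambda\delta\,\omega^{-1}\partial_r(\zeta j).
\]
For $r\le2r_0$ this is nonnegative, and positive if $\lambda>0$. Elsewhere it is $O(\delta)$.

Put $\psi=\Psi_1-b$ and $c_1=\Psi_1|_{x=1}-\epsilon$, and let $W=\{\psi\le c_1\}$. On the part of $W$ outside $\{x<1\}$ we have $b=s\ge\epsilon$, so there the level sets of $\psi$ are translates of the graph of $\Psi_1$. For $x\le1$ we have $\tan\theta_1=\Lambda x$, and hence
\[
\nabla^2\psi=(3\omega'/\epsilon)\,g_D-b''ds^2 .
\]
This form is hyperplane positive.

Let $\lambda(t)$ be nonincreasing, equal to $1$ for $t\le3/4$ and to $0$ for $t\ge1$. Put $\phi=-t$ on the graphs $s=t+\Psi_{\lambda(t)}$, $1/2\le t\le2$, and $\phi=\psi$ on the rest of $W$. This is a smooth function.

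Multiply the metric by $e^{2w}$ with $w=\kappa\chi(r)\xi(s)$. Here $\chi$ is nondecreasing, vanishes for $r\le r_0$, and equals $1$ outside $\{r<2r_0\}$. The function $\xi$ is nonincreasing, vanishes near $s=2$, and has $\xi'=-1$ for $s\le1$. For small $\kappa$, independent of $\delta$, the metric remains psc. On all leaves $\partial_\nu w\ge0$. Where $H$ may be negative we have $\partial_\nu w=\kappa\cos\theta_\lambda$, which dominates the error $O(\delta)$. Thus $\phi$ is mean convex, and the last leaf $\{\psi=c_1\}$ has $H>0$.

\stepheader{Step 2: The last leaf}
On the part of this leaf where $x\le1$ we have
\[
\tfrac12\Lambda\delta(1-x^2)\le\Psi_1|_{x=1}-\Psi_1\le\epsilon ,
\]
so $x\ge1/2$. The leaf is therefore regular and diffeomorphic to $\Sigma'$. Outside $\{r<r_0\}$ it is psc when $\kappa$ and $\delta$ are small. By Lemma~\ref{lem:stop} it suffices to show that
\[
Q(f)=\int_{\Sigma'\cap\{r\le r_0\}}|df|^2+\tfrac12Rf^2\ \ge\ 0
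\]
for all functions $f$, without boundary conditions. Since the first Neumann eigenfunction is invariant under the torus action, we may assume that $f$ is invariant.

The domain of integration has two pieces. One is the product of $B_\epsilon$ with a circle of radius at least $\delta/2$. The other is $C\times S^1_\epsilon$, where $C\subset D\times\R$ is a surface of revolution. Let $z\ge0$ be the conformal coordinate on $C$, so that $\omega\,dz$ is arc length along a meridian and $z=0$ at $s=0$. Let $\theta$ be the slope angle of the meridian.

The principal curvature of $C$ along the parallels is $k_1=\omega'\sin\theta/\omega\ge0$. The other principal curvature exceeds $-k_1$, by mean convexity. Hence $C$ has Gauss curvature at least $-\omega^{-2}\sin^2\theta$. The Gauss curvature $K$ of $B_\epsilon$ is nonnegative and not identically zero. So $\int_{B_\epsilon}|df|^2+Kf^2\ge c_0f(0)^2$, where $c_0>0$ is independent of $\epsilon$ by scaling. With $k=c_0/4\pi\eta$ we get
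\begin{equation}\label{eq:form}
\frac{Q(f)}{4\pi^2\epsilon}\ge kf(0)^2+\int f_z^2\,dz-\int f^2\sin^2\theta\,dz .
\end{equation}

The part of the meridian where $x\le1$ has length at most $2\epsilon$, so it ends at some $z_0\le4\eta$. For $z>z_0$ we have $x>1$ and $\sin\theta<1/x$. Therefore
\[
\frac{dx}{dz}=\omega'x\cos\theta\ge0.99\sqrt{x^2-1},
\]
which gives $\sin\theta\le1/\cosh(0.99(z-z_0))$. Since $\int_0^\infty z\cosh^{-2}z\,dz=\log2$, we obtain
\[
\int(z+k^{-1})\sin^2\theta\,dz\le\frac{\log2}{0.99^2}+O(\eta)<1
\]
for small $\eta$. By the Cauchy--Schwarz inequality,
\[
f(z)^2\le(z+k^{-1})\Big(kf(0)^2+\int f_z^2\,dz\Big).
\]
So the right hand side of \eqref{eq:form} is nonnegative.
\end{proof}

\begin{cor}\label{cor:three}
Every closed oriented psc $3$-manifold satisfies $(\Sigma,h)\to S^3$.
\end{cor}
\begin{proof}
Any two psc metrics on $\Sigma$ are isotopic, by Marques \cite{Ma} and Bamler and Kleiner \cite{BK}. So we need only follow the diffeomorphism type. By Perelman's work \cite{Pe}, each component is a connected sum of spherical space forms and copies of $S^1\times S^2$. Each nontrivial summand $Y$ has a circle action without fixed points, with the following quotient orbifold; see \cite{Sco}.
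\begin{itemize}
\item If $Y=S^1\times S^2$, the quotient is $S^2$.
\item If $Y=L(p,q)$ with $0<q<p$, write $Y$ as a union of solid tori with meridians $(1,0)$ and $(q,p)$, and rotate in the direction $(0,1)$. The quotient is $S^2$ with one cone point of order $q$.
\item Otherwise the quotient is a spherical orbifold with three cone points.
\end{itemize}
In each case the quotient has a positively curved metric $g$ which is round on a small disc $D$. In the second case one takes a rotationally symmetric metric with strictly concave warping function.

Let $\beta$ be a connection form which is flat over $D$. The scalar curvature of $g+\epsilon^2\beta^2$ is $R_g-O(\epsilon^2)$. Attach the other summands away from $D\times S^1$ by the Gromov--Lawson construction, which lowers the minimum of $R$ arbitrarily little \cite{GL,BD}. Now Proposition~\ref{prop:dehn} applies.

It replaces $Y$ by a manifold with a circle action whose orbit space is a disc bounded by fixed points. By \cite{Ra}, this manifold is a connected sum of lens spaces whose orders are the orders of the cone points. So $S^1\times S^2$ disappears, $L(p,q)$ becomes a lens space of order $q<p$, and any other space form becomes a sum of lens spaces. After finitely many steps only spheres remain. We join them by Lemma~\ref{lem:moves}(3).
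\end{proof}

\section{Products with a circle}\label{sec:circle}

In this section we show that $N\times S^1\Rightarrow S^{m+1}$ for an arbitrary psc manifold $N^m$ with $m\ge4$. Once the circle has been capped off over a hole in $N$, the original metric can be forgotten. The flexibility of circle actions with a fixed set of codimension two is known from Wiemeler's work \cite{Wi}.

Let $V$ be a compact connected oriented $m$-manifold with nonempty boundary. By Gromov's h-principle for open manifolds \cite[Section~7.2]{EM}, the space of psc metrics on $V$, with no boundary condition, is nonempty and path connected. By the relative version, a psc metric on a compact domain $A$ in the interior of $V$ extends to a psc metric on $V$ if $V\setminus A$ is connected.

Fix a smooth convex surface of revolution $\{|y|=f(r)\}\subset[0,\infty)\times\R^2$. We take it round near its tip at the origin and positively curved for $r<1$, with $f=1-e^{-1/(1-r)}$ just below $r=1$ and $f=1$ for $r\ge1$. Put $\tan\theta=f'$. Its two principal curvatures are at least $c\sin\theta$ and $c$, for some $c>0$.

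Given a psc metric $g$ on $V$, let $r$ be the distance to $\partial V$ and define
\[
T(V)=\{|y|=\epsilon f(r/\epsilon)\}\subset V\times\R^2 .
\]
This hypersurface is diffeomorphic to $(V\times S^1)\cup(\partial V\times D^2)$. Its principal curvatures in the directions of $\partial V$ are $O(\sin\theta)$. The Gauss equation gives
\[
R_{T(V)}\ge R_g+(2c^2\epsilon^{-2}-C\epsilon^{-1})\sin\theta .
\]
So $T(V)$ is psc for small $\epsilon$, uniformly over compact families of metrics. By the h-principle, the psc manifold $T(V)$ is independent of $g$ and $\epsilon$ up to isotopy and isometry.

\begin{lem}\label{lem:holes}
Let $A$ be a compact domain in the interior of $V$, with a psc metric which is a product near $\partial A$. Suppose that $V'=\overline{V\setminus A}$ is connected. Then $T(V')\Rightarrow T(V)$. If $A$ is an expanding filling, then also $T(V)\Rightarrow T(V')$. Moreover, every connected expanding filling $A$ satisfies $T(A)\Rightarrow\partial A\times S^2$.
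\end{lem}
\begin{proof}
Extend the metric of $A$ first by a product collar and then to $V$. Near a product boundary, the cap in the definition of $T$ is the product of that boundary with a torpedo $D^2$. The first assertion is now the move $(D^2,A)$. The other two are the move $(A,D^2)$, followed in the last case by a deformation of the double torpedo to a round sphere.
\end{proof}

\begin{prop}\label{prop:circle}
If $N$ is a closed oriented psc manifold of dimension $m\ge4$, then $N\times S^1\Rightarrow S^{m+1}$.
\end{prop}
\begin{proof}
We may assume that $N$ is connected and contains a torpedo $D$. The move $(D,D^2)$ gives $N\times S^1\Rightarrow T(N\setminus D)$. We next reach a product $L\times S^2$, where $L$ is a connected oriented boundary.

If $m\ge5$, let $A$ be the union of the handles of index at most two in a handle decomposition of $N$. Let $A'$ be the union of the remaining handles, arranged to contain $D$ in its interior. Both are connected and can be made expanding fillings, by Lemma~\ref{lem:moves}(2). Lemma~\ref{lem:holes} gives
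\[
T(N\setminus D)\Rightarrow T(A'\setminus D)\Rightarrow T(A')\Rightarrow\partial A'\times S^2 .
\]

If $m=4$, then surgeries on circles and $2$-spheres turn $N$ into a manifold $N'$ which is $S^4$ or a connected sum of copies of $\pm\CP^2$. Each surgery removes an expanding filling $S^p\times D^{4-p}$ and inserts the psc manifold $D^{p+1}\times S^{3-p}$, where $p=1$ or $2$. So $T(N\setminus D)\Rightarrow T(N'\setminus D)$ by Lemma~\ref{lem:holes}. Applying Lemma~\ref{lem:stop} to a thin tube around a line, whose boundary is a psc Berger sphere, makes $\CP^2\setminus D$ an expanding filling. After attaching $1$-handles we see that the same holds for $N'\setminus D$. Thus $T(N'\setminus D)\Rightarrow L\times S^2$ with $L$ diffeomorphic to $S^3$.

All product metrics on $L\times S^2$ with a sufficiently small round factor are isotopic, so we may now change the metric on $L$ freely. If $m\ge5$, choose a simply connected oriented cobordism from $L$ to $S^{m-1}$. By handle trading, it turns $L$ into $S^{m-1}$ by surgeries on copies of $S^p\times D^q$ with $q\ge2$. Each of these is a move $(D^q\times S^2,D^{p+1})$. In all cases we arrive at $S^{m-1}\times S^2$, and Lemma~\ref{lem:moves}(3) finishes the proof.
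\end{proof}

\section{Split manifolds}\label{sec:split}

We call a closed oriented manifold $E$ \emph{split} if it is the union of two expanding fillings $A_-$ and $A_+$, glued isometrically along their boundary $L$. Such a manifold is psc. We first explain why this notion is useful. We then show that the psc representatives of bordism classes found by Stolz, Jung and F\"uhring can be chosen split. A bar denotes reversed orientation.

\begin{lem}\label{lem:mirror}
If $E$ is split and $d=\dim E\ge5$, then $E\sqcup\overline E\in\cH_d$.
\end{lem}
\begin{proof}
Let $I=[0,1]$. The moves $(A_-,I)$ and $(A_+,I)$ give
\[
E\times\partial I\ \Rightarrow\ (A_+\times\partial I)\cup(L\times I)\ \Rightarrow\ L\times S^1 .
\]
Now apply Proposition~\ref{prop:circle}.
\end{proof}

A \emph{splitting function} on a closed Riemannian manifold is a smooth function $F$ with regular value $0$, such that $-|F|$ has hyperplane positive Hessian at every critical point. By compactness,
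\begin{equation}\label{eq:splitting}
\mu(-|F|)\ge c-C|dF|^2
\end{equation}
on each of the halves $\{F\le0\}$ and $\{F\ge0\}$, for some $c,C>0$. By Lemma~\ref{lem:stop}, the manifold is split if the two halves have psc metrics which make $-|F|$ strictly mean convex and induce the same psc metric on $\{F=0\}$.

We need two examples. A closed manifold of dimension at least three has a Morse function which is negative at the critical points of index at most one and positive at the others. At each critical point, $-|F|$ has at least two positive Hessian eigenvalues. A suitable metric makes these dominate, and then $F$ is a splitting function.

Next, let $P$ be $\HP^2$ or $\CP^k$ with $k\ge2$, with its symmetric metric of diameter $\pi/2$. Let $t$ be the distance from a point. The distance spheres are round spheres with shrunken Hopf fibres, so they are psc. Their mean curvature decreases in $t$ and vanishes at some $t_0$. The cut locus has codimension at least two. So $F_P=\sin^2t-\sin^2t_0$ is a splitting function, and $-|F_P|$ is mean convex on both halves.

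By a \emph{projective bundle} we mean a bundle over a closed manifold whose fibre is such a space $P$ and whose structure group acts by isometries. We give it a submersion metric with totally geodesic fibres. More generally, consider a fibre product of such bundles over a base $\mathcal B$. If the fibres, of dimensions $p_i$ and scalar curvatures $R_i$, are scaled by functions $f_i$ on $\mathcal B$, then O'Neill's formulas give
\begin{equation}\label{eq:oneill}
\begin{split}
R=R_{\mathcal B}&+\sum_i\big(f_i^{-2}R_i-f_i^2|\mathcal A_i|^2-2p_i\Delta\log f_i-p_i|d\log f_i|^2\big)\\
&-\Big|\sum_ip_i\,d\log f_i\Big|^2 ,
\end{split}
\end{equation}
where $\mathcal A_i$ are the integrability tensors before scaling.

\begin{lem}\label{lem:bundle}
The total space of a projective bundle, if oriented, is split.
\end{lem}
\begin{proof}
If the base has dimension at least three, pull back a splitting function $F$ from it. Scaling the fibres by a constant does not change $\mu(-|F|)$, $|dF|$ or $\Delta F$. By \eqref{eq:conformal} and \eqref{eq:splitting}, a conformal factor $e^{-2\lambda|F|}$ with $\lambda$ large makes $-|F|$ strictly mean convex. For small fibres, both halves and $\{F=0\}$ are psc.

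If the base has dimension at most two, the bundle has a section, since $P$ is simply connected. Choose a connection for which the section is parallel, and define $F=F_P$ fibrewise. The level sets have the same mean curvature as in the fibre. For small fibres, the total space and $\{F=0\}$ are psc. A conformal factor $e^{-2\kappa|F|}$ with $\kappa>0$ small makes the mean convexity strict.
\end{proof}

We next consider manifolds with Baas--Sullivan singularities \cite{Ba}; see \cite[Sections~2 and~3]{Ha} for collars and compatible metrics. Let $P_1$ be $\CP^2$ or $\HP^2$, and let $P_2,\dots,P_k$ be projective bundles over bases of dimension at least three. Equip them with the metrics and splitting functions $F_i$ described above.

Let $V$ be a compact oriented manifold with singularities $P_1,\dots,P_k$. It has singular faces $\partial_iV$ with collar coordinates $x_i\in[0,5)$. For each set $I$ of indices, the intersection of the collars with $i\in I$ has the form
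\[
[0,5)^I\times V(I)\times\prod_{i\in I}P_i .
\]
These product structures are mutually compatible, and we fix a metric for which they are Riemannian products. Assume that the remaining face $\partial_0V$ is disjoint from these collars. Let $\sigma$ be smooth, with $\sigma(0)=2$, $\sigma'<0$ on $[0,1)$ and $\sigma=0$ on $[1,\infty)$. Then $\partial_0V$ is bordant in $V$ to the closed hypersurface
\[
E=\Big\{\sum_i\sigma(x_i)=1\Big\}.
\]

\begin{lem}\label{lem:baas}
The manifold $E$ is split.
\end{lem}
\begin{proof}
\stepheader{Step 1: The function}
Put $F=\sum_i\sigma(x_i)F_i$ on $E$. At a critical point, let $I=\{i\mid x_i<1\}$. Differentiating along $P_i$ shows that $dF_i=0$ for $i\in I$. Differentiating in the collar directions tangent to $E$ shows that these $F_i$ all have the same value. This value is $F$, and it is nonzero. The Hessian of $F$ at this point is therefore $\sum_{i\in I}\sigma(x_i)\nabla^2F_i$. Hence $F$ is a splitting function. This remains true when the projective fibres are scaled by functions of the $x_i$.

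\stepheader{Step 2: The metric}
Let $\rho$ be a cutoff function equal to $0$ on $[0,3]$ and to $1$ on $[4,\infty)$. Scale the projective fibres of $P_i$, which for $i=1$ means all of $P_1$, by
\[
f_i=\epsilon_i+(1-\epsilon_i)\rho(x_i)^4,\qquad\epsilon_2=\dots=\epsilon_k=\epsilon\le\epsilon_1\le\tfrac12 .
\]
Then $|d\log f_i|\le Cf_i^{-1/4}$ and $|\nabla^2\log f_i|\le Cf_i^{-1/2}$ on the local bases. By \eqref{eq:oneill},
\begin{equation}\label{eq:lower}
R\ge c\max_if_i^{-2}-C
\end{equation}
with constants independent of $\epsilon_1$ and $\epsilon$. At every point of $E$ some $f_i$ equals $\epsilon_i$.

Let $K=E\cap\bigcup_{j\ge2}\{x_j\le1\}$. Outside $K$ we have $F=F_1$, and the metric is a product with the factor $P_1$ scaled by $\epsilon_1$. There $L=\{F=0\}$ is obtained by replacing $P_1$ with a psc distance sphere. So we can fix $\epsilon_1$ such that $E$ and $L\setminus K$ have $R\ge1$ for all $\epsilon\le\epsilon_1$. From now on constants may depend on $\epsilon_1$.

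The function $F$ is constant along the projective fibres of $P_j$ for $j\ge2$. So \eqref{eq:oneill} applies to $L$ with these fibres, and shows that $L\cap K$ is psc for small $\epsilon$. For the same reason, scaling these fibres does not change $|dF|$, and changes $\mu(-|F|)$ by at most $\sum_{j\ge2}p_j|d\log f_j||dF|$. Thus \eqref{eq:splitting} gives
\begin{equation}\label{eq:mu}
\mu(-|F|)\ge c-C|dF|^2-C\epsilon^{-1/4}|dF| .
\end{equation}

\stepheader{Step 3: The conformal factor}
Let $\chi$ be a cutoff function of $x_2,\dots,x_k$ which equals $1$ near $K$ and is supported in $\bigcup_{j\ge2}\{x_j\le3\}$. On each half multiply the metric by $e^{2w}$, where
\[
w=-(\kappa+\epsilon^{-3/4}\chi)|F| .
\]
This does not change the metric of $L$. Where $d\chi\ne0$ we have $F=F_1$, so $\langle d\chi,dF\rangle=0$ everywhere. By \eqref{eq:conformal}, the term added to $\mu(-|F|)$ is at least $(\kappa+\epsilon^{-3/4}\chi)|dF|^2$. For small $\epsilon$ this gives strict mean convexity on $K$, by \eqref{eq:mu}. It also does so outside $K$, where $-|F|$ was already mean convex.

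On the support of $\chi$, the terms $\Delta w$ and $|dw|^2$ are $O(\epsilon^{-3/2})$, while $R\ge c\epsilon^{-2}-C$ by \eqref{eq:lower}. Elsewhere these terms are $O(\kappa)$, while $R\ge1$. So both halves are psc for small $\kappa$ and $\epsilon$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $X$ be a CW complex and $d\ge5$. Every element in the kernel of $\Omega_d^{\Spin}(X)\to ko_d(X)$, or of $\Omega_d^{\SO}(X)\to H_d(X;\Z)$, is represented by a disjoint union of split manifolds.
\end{prop}
\begin{proof}
The classes with such representatives form a subgroup. It therefore suffices to prove the claim after inverting $2$ and after localizing at $2$.

After inverting $2$, the kernel consists of the classes which vanish in bordism with Baas--Sullivan singularities $P_1,P_2,\dots$; see \cite{Ba,RS,F13} and \cite[Section~2]{Ha}. In the oriented case the $P_i$ are polynomial generators of $\Omega_*^{\SO}[\frac12]$. We take $P_1=\CP^2$, and take the others to be $\CP^2$-bundles. This is possible because $\CP^2$-bundles represent all of $\Omega_*^{\SO}$ in positive degrees \cite{F20}. In the spin case the $P_i$ are the polynomial generators of degree at least eight from \cite[Proposition~4.2]{KS}. Here $P_1=\HP^2$ and the others are $\HP^2$-bundles. In both cases Lemma~\ref{lem:baas} applies.

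Localized at $2$, both kernels are generated by projective bundles, so that Lemma~\ref{lem:bundle} applies. In the spin case this is Stolz's theorem \cite{St94}. We give the argument in the oriented case, using facts from \cite{Wa,CF,Sto}; compare \cite{RS}.

At $2$, the spectrum $M\SO$ is a wedge of Eilenberg--MacLane spectra, and all torsion in $\Omega_*^{\SO}$ has order two. So the kernel is generated by products with elements of $\Omega_{>0}^{\SO}$, which are projective bundles, and by its elements $y$ of order two. Let $\mathcal W_*$ be Wall's bordism theory of manifolds with integral $w_1$. By Wall's exact sequence $y=\partial z$ for some $z\in\mathcal W_{d+1}(X)$, where $\partial$ takes a hypersurface dual to $w_1$.

The integral Bockstein of the mod $2$ fundamental class of $z$ is the fundamental class of $y$, which is zero. After subtracting an oriented class from $z$, we may thus assume that its mod $2$ fundamental class vanishes. Since $\mathcal W_*(X)\cong H_*(X;\Z/2)\otimes\mathcal W_*$, the class $z$ is then a sum of products with polynomial generators of $\mathcal W_*$. Wall's generators are $\CP^k$-bundles with $k\ge2$ and structure group generated by conjugation. As the fibres are simply connected, $\partial$ can be computed by restricting these bundles to hypersurfaces of their bases. Hence $y$ is a sum of projective bundles.
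\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We now combine the constructions. We use the bordism argument of Gromov and Lawson \cite{GL,RS} in the following form. Let $\Sigma$ be connected of dimension $d\ge5$, with fundamental group $\pi$. Put $G=\Spin$ if $\Sigma$ is spin, and $G=\SO$ if it is totally nonspin. Then $\Sigma$ is obtained by surgeries of codimension at least three from any nonempty representative of its class in $\Omega_d^G(B\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Orient $\Sigma$ as a boundary. By Proposition~\ref{prop:kernel}, the bordism class of each component $\Sigma_i$ over its classifying space is represented by a union $E_i$ of split manifolds. After adding a sphere we may assume that $E_i$ is nonempty. Put $E=\bigsqcup_iE_i$. Then $E\sqcup\overline E\in\cH_d$ by Lemma~\ref{lem:mirror}, and $[E]=0$ in $\Omega_d^{\SO}$.

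Suppose that some component, say $\Sigma_1$, is totally nonspin. Then $E_1\sqcup\overline E$, with the constant map on $\overline E$, also represents the class of $\Sigma_1$. So $\Sigma$ is obtained from $E\sqcup\overline E$ by surgeries of codimension at least three.

Suppose instead that all components are spin. The kernel of $\Omega_*^{\Spin}\to\Omega_*^{\SO}$ is the ideal generated by the nonbounding circle, and it lies in degrees $1$ and $2$ modulo $8$ \cite{ABP,Sto}. If $[E]=0$ in $\Omega_d^{\Spin}$, we argue as before. Otherwise $[E]=[N\times S^1]$ for a spin manifold $N$ of dimension at least eight. Since $E$ is psc, $\alpha(E)=0$ by \cite{Hi}.

If $d=8k+2$, this forces $\alpha(N)=0$. If $d=8k+1$, it forces the integer $\alpha(N)$ to be even. In that case we subtract from $N$ an even multiple of the $k$th power of a Bott manifold. This leaves $[N\times S^1]$ unchanged and achieves $\alpha(N)=0$. By Stolz's theorem \cite{St92} we may then take $N$ to be psc, so $N\times S^1\in\cH_d$ by Proposition~\ref{prop:circle}. Now $E_1\sqcup\overline E\sqcup(N\times S^1)$ represents the class of $\Sigma_1$. So $\Sigma$ is obtained from $E\sqcup\overline E\sqcup(N\times S^1)$ by surgeries of codimension at least three.

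In all cases $\Sigma\in\cH_d$ by Proposition~\ref{prop:surgery}, and $\Sigma$ is realizable by Proposition~\ref{prop:horizon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was recalled in the introduction. For $d=3$, sufficiency follows from Corollary~\ref{cor:three} and Proposition~\ref{prop:horizon}. For $d\ge5$ it follows from Theorem~\ref{thm:homology}. Indeed $H_d(\mathrm{pt};\Z)=0$, and the class of a spin component in $ko_d(\mathrm{pt})$ is its $\alpha$-invariant, which vanishes by \cite{Hi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
By \cite[Theorem~1.3]{MWXYZ}, a closed psc spin manifold with torsion free fundamental group has zero class in periodic K-homology $KO_d(B\pi)$. If $B\pi$ has dimension at most $d+4$, then $\pi$ is torsion free. Moreover $ko_d(B\pi)\to KO_d(B\pi)$ is then injective, because the cofibre of $ko\to KO$ has homotopy only in degrees at most $-4$. By \cite[Theorem~1.1]{OAI}, the class of a closed oriented psc manifold in $H_d(B\pi;\Z)$ is torsion. So Theorem~\ref{thm:homology} applies.
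\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
By Proposition~\ref{prop:horizon} we need an expanding cobordism from $N\times S^1$ to a sphere. For $\dim N\ge4$ it is given by Proposition~\ref{prop:circle}, and for $\dim N=2$ by Corollary~\ref{cor:three}. For $\dim N=3$, multiply the cobordism $N\to S^3$ by a circle and apply Lemma~\ref{lem:moves}(3).
\end{proof}

The last proof uses the familiar observation that a large umbilic second fundamental form satisfies the energy condition on any topology; compare \cite{Wit}.

\begin{proof}[Proof of Theorem~\ref{thm:spacetime}]
Let $\Sigma^d=\partial X$ with $X$ compact and connected, and let $X'$ be $X$ with a ball removed. Put $T=\pi d+3$ and
\[
M=X\cup(\Sigma\times[-T,T])\cup X'\cup(S^d\times[0,\infty)).
\]
On $\Sigma\times[-T,T]$ use a product metric with $R\ge1$. On the end use a metric $dt^2+r(t)^2g_{S^d}$ with $r'>0$ and $R\ge0$, which has $R\ge1$ for $t\le T$ and is eventually Schwarzschild, as in \eqref{eq:schwarzschild}. Extend it arbitrarily to a metric $g$ on $M$.

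For $K=\lambda g$, the dominant energy condition reads
\[
R+d(d+1)\lambda^2\ge2d\,|\nabla\lambda| ,
\]
and the expansion of a hypersurface is $H+\lambda d$. On the two necks the condition holds if $|\lambda'|\le(1+\lambda^2)/2d$. This allows $\lambda$ to pass from $0$ to any constant $\Lambda$ within length $\pi d+1$. So we can choose $\lambda\ge0$ equal to $\Lambda$ within distance one of $X\cup X'$, vanishing on the first neck only at $t=0$, and vanishing on $S^d\times[T,\infty)$.

Let $\Omega$ be a compact domain whose boundary has $H+\lambda d\le0$. By Lemma~\ref{lem:maximum} it does not meet $S^d\times(0,\infty)$. Suppose that it meets $X'$. Move a geodesic ball of small fixed radius in from the end, with its centre in the connected set $X'\cup(S^d\times[0,\frac12])$, until it touches $\Omega$. At the point of contact $\lambda=\Lambda$ and $H\ge-C$, where $C$ depends only on $g$. This is impossible if $\Lambda>C/d$.

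If $\Omega$ meets $\Sigma\times(0,T)$, then at a maximum of $t$ we have $H\ge0$ and $\lambda>0$, which is again impossible. Since $\Sigma\times\{0\}$ has zero expansion, it is the outermost apparent horizon.
\end{proof}

\end{document}
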